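\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\Delta}
\newcommand{\vfi}{\varphi}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\C}{\mathbb C}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the unitarity\\[1ex] of induced corepresentations}

\bigskip\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

We give a short proof of Kustermans' theorem that induced corepresentations of locally compact quantum groups are
unitary. As in the later proof of Brannan, Daws and Samei, no integrability condition is needed. The construction of
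the induced corepresentation is included, and the whole argument consists of identities between bounded operators.

\bigskip

\section*{Introduction}

A unitary representation of a closed subgroup of a locally compact group $G$ induces a representation of $G$ on a space
of equivariant functions. It suffices to check that $G$ acts by isometries, because the operator attached to $g^{-1}$
inverts the one attached to $g$.

Kustermans \cite{Ku} carried this construction over to the locally compact quantum groups of \cite{KV1,KV2}. His data
are two quantum groups $(M,\de)$ and $(N,\de_N)$, an action $\al : M \to M \ot N$ that plays the part of right
translation, and a unitary corepresentation $U$ of $(N,\de_N)$. From these he obtains a Hilbert space $\cK$ and an
isometry $\lambda \in M \ot B(\cK)$ whose adjoint $\rho$ is a corepresentation. There is now no obvious inverse. The main
theorem of \cite{Ku}, proposition 7.5, states that $\rho$ is unitary when $\al$ is integrable. Its proof takes up
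sections 6 and 7 of that paper, and rests on density results for vectors obtained by averaging over $(N,\de_N)$.

\medskip

Brannan, Daws and Samei removed the integrability condition by showing that every isometric or coisometric
corepresentation is unitary (section 4 of \cite{BDS}). They pass to the associated homomorphism $\pi$ of $M_*$, and show
that a second homomorphism $\pi^*$, defined through the antipode, is completely bounded. They then apply their theorem
that complete boundedness of $\pi$ and $\pi^*$ forces invertibility. That theorem is proved with the modular theory of
the dual Haar weight and with completely bounded multipliers. This is the simplest earlier proof known to us, and it is
still the one invoked in recent work such as \cite{KY}. Vaes \cite{Va2} gave a different construction of induction from
closed quantum subgroups; see \cite{KKSS} for the problem of comparing it with that of \cite{Ku}.

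\medskip

We prove the unitarity of $\rho$, for arbitrary $\al$, as follows. Let $P = \lambda\lambda^*$. The corepresentation
identity shows that the range of $\lambda$ is invariant under $\hat M \ot 1$, where $\hat M$ is the dual von Neumann
algebra. Since $\hat M$ is self-adjoint, $P$ commutes with $\hat M \ot 1$, and this gives the first equality in
$$\lambda_{23}\,\lambda_{23}^* = (\de \ot \io)(P) = \lambda_{23}\,P_{13}\,\lambda_{23}^* \ .$$
Cancelling the isometry $\lambda_{23}$ leaves $P = 1$.

The passage from a subinvariant projection to an invariant one is a known device. It goes back to lemma 6.4 of
\cite{KV1}; for general actions see lemma 3.1 of \cite{KKS} and lemma 4.2 of \cite{BCV}. The argument closest to ours is
Kustermans' own proof of lemma 7.4 of \cite{Ku}. There, both computations of $(\de \ot \io)(P)$ are made for the
restriction of $\lambda$ to an auxiliary subspace. They are used to show that the range of this restriction is a tensor
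product, which is then identified by means of the density results. Our contribution is to work with $\lambda$ itself and
to cancel. This makes both the density results of \cite{Ku} and the invertibility theorem of \cite{BDS} unnecessary.

We also shorten the construction of $\lambda$. The definitions are those of \cite{Ku}, as are the short verifications in
lemma \ref{lem.module} and proposition \ref{prop.def}. But we realize $\cK$ as a subspace of a concrete Hilbert space,
so that the corepresentation identity can be checked without orthonormal expansions. No result of \cite{Ku} or
\cite{BDS} is used. The correspondence between weights in section 8 of \cite{Ku} is a separate topic that we do not
treat.

\medskip

Section 1 lists the two facts about quantum groups that we need, and section 2 describes the data. The carrier space is
built in section 3 and the induced corepresentation in section 4. Unitarity is proved in section 5, which ends with the
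full statement of the theorem. The proof of the key step, proposition \ref{prop.unitary}, depends only on section 1.

\medskip

Our conventions are as follows. The closed linear span of a set $S$ is written $[S]$, and $\io$ is an identity map. Tensor
products of von Neumann algebras are von Neumann algebraic, and we use leg numbering. For Hilbert spaces $H$, $F_1$,
$F_2$, an operator $T \in B(H \ot F_1, H \ot F_2)$ is determined by its slices $(\om \ot \io)(T) \in B(F_1,F_2)$, where
$\om \in B(H)_*$. Here a single $\io$ may stand for several legs. If $A$ is a von Neumann algebra on $F$, then
$T \in B(H \ot F)$ lies in $B(H) \ot A$ if and only if all its slices lie in $A$, since both conditions say that $T$
commutes with $1 \ot A'$.

\bigskip

\section{Preliminaries on von Neumann algebraic quantum groups}

A von Neumann algebraic quantum group $(M,\de)$ is a von Neumann algebra $M$ with a coassociative unital normal
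$^*$-homomorphism $\de : M \to M \ot M$ that admits a left invariant and a right invariant normal semifinite faithful
(n.s.f.) weight. We let $M$ act on the GNS-space $H_M$ of a left invariant weight. A corepresentation on a Hilbert space
$F$ is an element $V \in M \ot B(F)$ with $(\de \ot \io)(V) = V_{13} V_{23}$.

We use two basic facts, both contained in section 1 of \cite{KV2}.
\begin{enumerate}
\item[(A)] The multiplicative unitary $W$ of $(M,\de)$ is a unitary on $H_M \ot H_M$ such that
$\de(x) = W^*(1 \ot x)W$ for all $x \in M$.
\item[(B)] The $\sigma$-weak closure $\hat M$ of the linear space $\{\,(\om \ot \io)(W) \mid \om \in B(H_M)_*\,\}$ is a
von Neumann algebra.
\end{enumerate}
All we need from (B) is that $\hat M$ is self-adjoint. Taking adjoints, we see that the slices $(\om \ot \io)(W^*)$ also
form a $\sigma$-weakly dense subspace of $\hat M$.

\bigskip

\section{The data for induction}

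Let $(M,\de)$ and $(N,\de_N)$ be von Neumann algebraic quantum groups, and let $U \in N \ot B(K)$ be a unitary
corepresentation of $(N,\de_N)$ on a Hilbert space $K$. Let $\al : M \to M \ot N$ be an injective unital normal
$^*$-homomorphism satisfying
\begin{equation} \label{eq.action}
(\al \ot \io)\al = (\io \ot \de_N)\al \ , \qquad (\de \ot \io)\al = (\io \ot \al)\de \ .
\end{equation}
Put $Q = \{\,x \in M \mid \al(x) = x \ot 1\,\}$. For $x \in Q$ we have $(\io \ot \al)\de(x) = \de(x) \ot 1$, so every
slice $(\om \ot \io)\de(x)$ lies in $Q$. By the commutation theorem for tensor products, $\de(Q) \subseteq M \ot Q$. Thus
$\de$ restricts to a left action of $(M,\de)$ on $Q$.

\medskip

Choose a n.s.f.\ weight $\theta$ on $Q$, with GNS-representation $\pi_\theta$ on $H_\theta$. The last ingredient in the
definition of the induced corepresentation is Vaes' unitary implementation of this left action (definition 3.6 and
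theorem 4.4 of \cite{Va1}). Its adjoint is a unitary $\Upsilon \in M \ot B(H_\theta)$ such that
\begin{equation} \label{eq.impl}
(\io \ot \pi_\theta)\de(x) = \Upsilon^*(1 \ot \pi_\theta(x))\Upsilon \quad (x \in Q) \ , \qquad
(\de \ot \io)(\Upsilon) = \Upsilon_{13}\Upsilon_{23} \ .
\end{equation}
No other property of $\Upsilon$ will be used.

\begin{notation}
We put $E = H_\theta \ot K$ and $Z = \Upsilon \ot 1_K \in M \ot B(E)$, and we count $E$ as a single leg. We also write
$$\pi = \pi_\theta \ot \io : Q \ot B(K) \to B(E) \ , \qquad D = \de \ot \io : M \ot B(K) \to M \ot M \ot B(K) \ .$$
\end{notation}

By linearity and normality, (\ref{eq.impl}) gives
\begin{equation} \label{eq.Z}
(\io \ot \pi)D(b) = Z^*(1 \ot \pi(b))Z \quad (b \in Q \ot B(K)) \ , \qquad (\de \ot \io)(Z) = Z_{13}Z_{23} \ .
\end{equation}

\bigskip

\section{A concrete form of the carrier space}

The carrier space is generated by the quantum analogues of equivariant functions. In this section $H$ is an arbitrary
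Hilbert space.

\begin{definition}
Put
$$\cP_H = \{\,X \in B(H) \ot M \ot B(K) \mid (\io \ot \al \ot \io)(X) = U_{34}^*\,X_{124}\,\} \ ,$$
and write $\cP = \cP_\C \subseteq M \ot B(K)$.
\end{definition}

\begin{lemma} \label{lem.module}
The following properties hold.
\begin{enumerate}
\item If $X \in \cP_H$ and $\om \in B(H)_*$, then $(\om \ot \io)(X) \in \cP$.
\item If $X,Y \in \cP_H$, then $Y^*X \in B(H) \ot Q \ot B(K)$.
\item If $X \in \cP$, then $D(X) \in \cP_{H_M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), slice the defining equation of $\cP_H$. For (2), the unitarity of $U$ gives
$(\io \ot \al \ot \io)(Y^*X) = (Y^*X)_{124}$, so all slices of $Y^*X$ over its two outer legs lie in $Q$. For (3), equation
(\ref{eq.action}) gives
\[(\io \ot \al \ot \io)D(X) = (\de \ot \io \ot \io)(\al \ot \io)(X) = (\de \ot \io \ot \io)(U_{23}^*X_{13})
= U_{34}^*\,D(X)_{124} \ . \qedhere\]
\end{proof}

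\medskip

Every unital normal representation of a von Neumann algebra is unitarily equivalent to a subrepresentation of a multiple
of its identity representation (theorem IV.5.5 of \cite{Ta}). We apply this to $\pi$, with $Q \ot B(K)$ acting on
$H_M \ot K$. It provides a Hilbert space $L$ and an isometry $s : E \to H_M \ot K \ot L$ such that
\begin{equation} \label{eq.s}
\pi(b) = s^*(b \ot 1_L)\,s \qquad (b \in Q \ot B(K)) \ .
\end{equation}

\begin{definition}
For $X \in B(H) \ot M \ot B(K)$, define
$$X_* = (X \ot 1_L)(1_H \ot s) \ : \ H \ot E \to H \ot (H_M \ot K \ot L) \ .$$
The carrier space is the subspace $\cK = [\,X_*w \mid X \in \cP,\ w \in E\,]$ of $H_M \ot K \ot L$.
\end{definition}

Since $s$ does not act on $H$, the map $X \mapsto X_*$ commutes with operations on that leg:
\begin{equation} \label{eq.rules}
\begin{gathered}
(1 \ot X)_* = 1 \ot X_* \ , \qquad \bigl((\om \ot \io)(X)\bigr)_* = (\om \ot \io)(X_*) \ , \\
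\bigl((a \ot 1)X(a' \ot 1)\bigr)_* = (a \ot 1)\,X_*\,(a' \ot 1) \qquad (a,a' \in B(H)) \ .
\end{gathered}
\end{equation}
The slice may be taken over $H$, or over $H_1$ alone when $H = H_1 \ot H_2$.

\begin{lemma} \label{lem.star}
Let $X,Y \in \cP_H$. Then $X_*$ maps $H \ot E$ into $H \ot \cK$, and
\begin{equation} \label{eq.gram}
(Y_*)^*X_* = (\io \ot \pi)(Y^*X) \ .
\end{equation}
\end{lemma}
\begin{proof}
Let $q$ be the projection onto $\cK^\perp$. By (\ref{eq.rules}) and lemma \ref{lem.module}(1), all slices of
$(1 \ot q)X_*$ vanish, so $(1 \ot q)X_* = 0$. Next, $(Y_*)^*X_* = (1 \ot s^*)(Y^*X \ot 1_L)(1 \ot s)$, which equals
$(\io \ot \pi)(Y^*X)$ by lemma \ref{lem.module}(2) and (\ref{eq.s}).
\end{proof}

From now on we regard $X_*$, for $X \in \cP_H$, as an operator into $H \ot \cK$, and we count $\cK$ as a single leg.

\begin{remark} \label{rem.same} \rm
These are the objects defined in section 4 of \cite{Ku}. The carrier space there is the separated completion of the
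algebraic tensor product of $\cP$ and $E$ for the form
$\langle X \ot w , Y \ot w' \rangle = \langle \pi(Y^*X)w , w' \rangle$. By (\ref{eq.gram}), the map
$X \ot w \mapsto X_*w$ identifies it with $\cK$. For $X \in \cP_H$, the operator called $X_*$ in \cite{Ku} satisfies, by its
definition,
$$(1 \ot Y_*)^*X_* = (\io \ot \pi)\bigl((1 \ot Y^*)X\bigr) \qquad (Y \in \cP) \ .$$
These equations determine an operator into $H \ot \cK$, and our $X_*$ satisfies them by (\ref{eq.gram}).
\end{remark}

\bigskip

\section{The construction of the induced corepresentation}

We now define $\lambda$ and check that its adjoint is a corepresentation. Both steps use that the ranges of the operators
$1 \ot X_*$, $X \in \cP$, span a dense subspace of $H \ot \cK$ for every Hilbert space $H$.

\begin{proposition} \label{prop.def}
There is a unique bounded operator $\lambda$ on $H_M \ot \cK$ such that
\begin{equation} \label{eq.def}
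D(X)_* = \lambda\,(1 \ot X_*)\,Z \qquad (X \in \cP) \ .
\end{equation}
It is an isometry and lies in $M \ot B(\cK)$.
\end{proposition}
\begin{proof}
For $X \in \cP$ put $A_X = 1 \ot X_*$ and $B_X = D(X)_*\,Z^*$. By lemmas \ref{lem.module}(3) and \ref{lem.star}, both map
$H_M \ot E$ into $H_M \ot \cK$. Equations (\ref{eq.gram}) and (\ref{eq.Z}) give, for $X,Y \in \cP$,
$$B_Y^*B_X = Z\,(\io \ot \pi)\bigl(D(Y^*X)\bigr)\,Z^* = 1 \ot \pi(Y^*X) = A_Y^*A_X \ .$$
Hence the map $\sum_i A_{X_i}\xi_i \mapsto \sum_i B_{X_i}\xi_i$ on finite sums is well defined and isometric. Its domain is
dense, and its continuous extension $\lambda$ is the unique solution of (\ref{eq.def}).

Let $a \in M'$. The first legs of $D(X)$ and $Z$ lie in $M$, so (\ref{eq.rules}) gives $B_X(a \ot 1) = (a \ot 1)B_X$.
Therefore
$$\lambda(a \ot 1)A_X = \lambda A_X(a \ot 1) = B_X(a \ot 1) = (a \ot 1)\lambda A_X \ .$$
So $\lambda$ commutes with $M' \ot 1$, that is, $\lambda \in M \ot B(\cK)$.
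\end{proof}

\begin{proposition} \label{prop.corep}
The isometry $\lambda$ satisfies $(\de \ot \io)(\lambda) = \lambda_{23}\lambda_{13}$.
\end{proposition}
\begin{proof}
Fix $X \in \cP$. By (A) and coassociativity,
$$T := W_{12}^*\,(1 \ot D(X))\,W_{12} = (\io \ot D)D(X) \ .$$
We compute $T_*$, with $H = H_M \ot H_M$, from each of these expressions. By (\ref{eq.rules}), (\ref{eq.def}), (A) and
(\ref{eq.Z}), the first one gives
$$T_* = W_{12}^*\,\lambda_{23}\,(1 \ot 1 \ot X_*)\,Z_{23}\,W_{12}
= (\de \ot \io)(\lambda)\,(1 \ot 1 \ot X_*)\,Z_{13}Z_{23} \ .$$
For the second, let $\om \in B(H_M)_*$ and put $Y = (\om \ot \io)(D(X))$. Then $Y \in \cP$ by lemma \ref{lem.module}, and
$(\om \ot \io)(T) = D(Y)$. So (\ref{eq.rules}) and (\ref{eq.def}) give
$$(\om \ot \io)(T_*) = D(Y)_* = \lambda\,(1 \ot Y_*)\,Z = \lambda\,\bigl(1 \ot (\om \ot \io)(D(X)_*)\bigr)\,Z \ .$$
As $\om$ is arbitrary,
$$T_* = \lambda_{23}\,(D(X)_*)_{13}\,Z_{23} = \lambda_{23}\lambda_{13}\,(1 \ot 1 \ot X_*)\,Z_{13}Z_{23} \ .$$
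Since $Z_{13}Z_{23}$ is unitary, $(\de \ot \io)(\lambda)$ and $\lambda_{23}\lambda_{13}$ agree on the range of
$1 \ot 1 \ot X_*$ for every $X \in \cP$. Hence they are equal.
\end{proof}

\bigskip

\section{Unitarity without an integrability condition}

It remains to show that $\lambda$ is surjective. The statement of the next proposition is due to Brannan, Daws and Samei
\cite{BDS}. We derive it directly from (A) and (B).

\begin{proposition} \label{prop.unitary}
Let $F$ be a Hilbert space and let $\lambda \in M \ot B(F)$ be any isometry with
$(\de \ot \io)(\lambda) = \lambda_{23}\lambda_{13}$. Then $\lambda$ is unitary.
\end{proposition}
\begin{proof}
Let $P = \lambda\lambda^*$ be the range projection of $\lambda$. By (A), the hypothesis reads
$$W_{12}^*\,\lambda_{23} = \lambda_{23}\,\lambda_{13}\,W_{12}^* \ .$$
Since $(1-P)\lambda = 0$, it follows that $(1-P)_{23}\,W_{12}^*\,P_{23} = 0$. Slicing over the first leg, we get
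$$(1-P)\,(y \ot 1)\,P = 0$$
for all $y$ of the form $(\om \ot \io)(W^*)$, and hence, by (B), for all $y \in \hat M$. Applying this to $y$ and to $y^*$, we
find that $P$ commutes with $y \ot 1$ for all $y \in \hat M$. This includes every $y = (\om \ot \io)(W)$, so $P_{23}$
commutes with $W_{12}$. Consequently
$$\lambda_{23}\,\lambda_{23}^* = W_{12}^*\,P_{23}\,W_{12} = (\de \ot \io)(\lambda\lambda^*)
= \lambda_{23}\,P_{13}\,\lambda_{23}^* \ .$$
Multiplying by $\lambda_{23}^*$ on the left and by $\lambda_{23}$ on the right gives $1 = P_{13}$. Thus
$\lambda\lambda^* = 1$.
\end{proof}

\medskip

We can now state the main theorem of \cite{Ku}, with its integrability hypothesis omitted.

\begin{theorem}
Let $(M,\de)$, $(N,\de_N)$, $\al$, $U$ and $\theta$ be as in section 2. There is a unique bounded operator $\rho$ on
$H_M \ot \cK$ such that
$$\rho^*(v \ot X_*w) = \bigl((\de \ot \io)(X)\bigr)_*\,\Upsilon_{12}^*\,(v \ot w)$$
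for all $v \in H_M$, $X \in \cP$ and $w \in H_\theta \ot K$. This operator, the induced corepresentation, is a unitary
element of $M \ot B(\cK)$ and satisfies $(\de \ot \io)(\rho) = \rho_{13}\,\rho_{23}$.
\end{theorem}
\begin{proof}
The displayed formula is (\ref{eq.def}) for $\lambda = \rho^*$, and by remark \ref{rem.same} it is the definition given in
section 5 of \cite{Ku}. Proposition \ref{prop.def} gives existence and uniqueness, and shows that $\rho^*$ is an isometry
in $M \ot B(\cK)$. Taking adjoints in proposition \ref{prop.corep} gives $(\de \ot \io)(\rho) = \rho_{13}\,\rho_{23}$.
Finally, $\rho$ is unitary by proposition \ref{prop.unitary}.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{BCV} {\sc M. Brannan, A. Chirvasitu \& A. Viselter}, Actions, quotients and lattices of locally compact quantum
groups. {\it Doc. Math.} {\bf 25} (2020). arXiv:1912.00227

\bibitem{BDS} {\sc M. Brannan, M. Daws \& E. Samei}, Completely bounded representations of convolution algebras of
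locally compact quantum groups. {\it M\"unster J. Math.} {\bf 6} (2013), 445--482. arXiv:1107.2094

\bibitem{KKSS} {\sc M. Kalantar, P. Kasprzak, A. Skalski \& P.M. So{\l}tan}, Induction for locally compact quantum groups
revisited. {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 150} (2020). arXiv:1701.00344

\bibitem{KKS} {\sc P. Kasprzak, F. Khosravi \& P.M. So{\l}tan}, Integrable actions and quantum subgroups.
{\it Int. Math. Res. Not.} (2018), 3224--3254.

\bibitem{KY} {\sc F. Khosravi \& S.-G. Youn}, Non-unitarizable representations of compact and discrete quantum groups.
{\it Preprint} (2026). arXiv:2608.27737

\bibitem{Ku} {\sc J. Kustermans}, Induced corepresentations of locally compact quantum groups. {\it J. Funct. Anal.}
{\bf 194} (2002), 410--459. arXiv:math/0005265 (we follow the numbering of the arXiv version)

\bibitem{KV1} {\sc J. Kustermans \& S. Vaes}, Locally compact quantum groups. {\it Ann. Sci. \'Ecole Norm. Sup.} (4)
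{\bf 33} (2000), 837--934.

\bibitem{KV2} {\sc J. Kustermans \& S. Vaes}, Locally compact quantum groups in the von Neumann algebraic setting.
{\it Math. Scand.} {\bf 92} (2003), 68--92. arXiv:math/0005219

\bibitem{Ta} {\sc M. Takesaki}, Theory of Operator Algebras I. {\it Springer-Verlag, New York} (1979).

\bibitem{Va1} {\sc S. Vaes}, The unitary implementation of a locally compact quantum group action. {\it J. Funct. Anal.}
{\bf 180} (2001), 426--480. arXiv:math/0005262

\bibitem{Va2} {\sc S. Vaes}, A new approach to induction and imprimitivity results. {\it J. Funct. Anal.} {\bf 229}
(2005), 317--374. arXiv:math/0407525

\end{thebibliography}

\end{document}
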